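\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\fX{\mathfrak{X}}
\newcommand\ov{\overline}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\tors{\mathrm{tors}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Picard groups of moduli of curves with abelian symmetry]{An elementary approach to Picard groups of moduli spaces of curves with abelian symmetry}
\author{Claude}
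\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kordek proved that the moduli space of smooth curves with a finite abelian group of automorphisms of fixed topological type has finite Picard group when the quotient curve is rational, and finitely generated Picard group, with known torsion, when the quotient has genus at least three. We give a short proof of his theorem. It uses only textbook facts about mapping class groups, and nothing about the structure of Torelli groups or arithmetic groups. It also removes a finiteness hypothesis from the description of the Picard group in the rational case.
\end{abstract}

\maketitle

\section{Introduction}
Let $S_g$ be a closed oriented surface of genus $g\geq 2$, and let $H$ be a finite subgroup of its mapping class group $\Mod(S_g)$. The normalizer $\Mod_H(S_g)$ of $H$ is called the \emph{symmetric mapping class group}. It acts on the fixed locus of $H$ in Teichm\"uller space, and the quotient is a quasiprojective orbifold $\cM_g^H$ that parametrizes curves with a group of automorphisms of topological type $H$. Algebraic line bundles on this orbifold have first Chern classes, and so there is a homomorphism
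$$c_1:\Pic\cM_g^H\rightarrow H^2(\Mod_H(S_g),\ZZ).$$

\subsection{Curves with abelian symmetry}
The purpose of this paper is to give a simple proof of the following result. We write $B_{\tors}$ for the torsion subgroup of an abelian group $B$.

\begin{theorem}\label{main}
Let $g\geq 2$ and let $H<\Mod(S_g)$ be a finite abelian group, realized by automorphisms of a complex structure on $S_g$.
\begin{enumerate}
\item\label{part1} If $S_g/H\cong\PP^1$, then $\Pic\cM_g^H$ is finite and $c_1$ is an isomorphism
$$\Pic\cM_g^H\xrightarrow{\ \cong\ } H^2(\Mod_H(S_g),\ZZ)_{\tors}\cong H_1(\Mod_H(S_g),\ZZ)_{\tors}.$$
\item\label{part2} If the genus of $S_g/H$ is at least $3$, then $H_1(\Mod_H(S_g),\ZZ)$ is finite, $\Pic\cM_g^H$ is finitely generated, and
$$(\Pic\cM_g^H)_{\tors}\cong H_1(\Mod_H(S_g),\ZZ).$$
\end{enumerate}
\end{theorem}

This is the main theorem of Kordek \cite[Theorem 1.1]{kordek}, except that he obtains the isomorphism in Part \ref{part1} only when $H_1(\Mod_H(S_g),\ZZ)$ is finite. We do not treat the separate results on hyperelliptic loci in the second part of his paper.

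Kordek studies line bundles by means of Chow groups and theorems of Knop--Kraft--Vust \cite{kkv}, Hain \cite{hain2000} and Putman \cite{putmanpicard} on equivariant Picard groups. We instead compare $\cM_g^H$ with one smooth variety, a level cover of the moduli space of the quotient curve, by taking norms and roots of sections.

\subsection{Finite-index subgroups of mapping class groups}
The real difficulty in Theorem \ref{main} is the finiteness of $H_1$ in Part \ref{part2}. It comes down to the following known statement.

\begin{theorem}\label{finite}
Let $S$ be a surface of genus $h\geq 3$ with $n\geq 0$ punctures, and let $\cI$ be the kernel of the action of the pure mapping class group $\PMod(S)$ on $H_1(S,\ZZ)$. Every finite-index subgroup of $\PMod(S)$ that contains $\cI$ has finite abelianization.
\end{theorem}

Hain \cite{hain95} proved this for subgroups containing the kernel of the action on the homology of the closed surface; see also McCarthy \cite{mccarthy}. Hain's proof uses Johnson's computation of the first homology of the Torelli group and Raghunathan's vanishing theorem. Kordek quotes a theorem of Putman \cite{putmannote}, stronger than Theorem \ref{finite}, which rests on Johnson's work, Kazhdan's property (T) and the Borel density theorem. These arguments treat the Torelli group and the symplectic group separately, and need a substantial theorem about each. Putman--Wieland \cite{putmanwieland} approach general finite-index subgroups through point-pushing subgroups and curve stabilizers. To pass from stabilizers to the whole group, they use a theorem of Boggi whose proof requires mixed Hodge theory (see \cite{putmanboggi}).

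We prove Theorem \ref{finite} directly, using none of these results. We must show that a certain virtually abelian quotient of $\PMod(S)$ is finite. Following the order of \cite{putmanwieland}, we show that Dehn twists, point-pushing subgroups and curve stabilizers have finite image in it. Two observations make this elementary.
\begin{itemize}
\item Two point-pushing subgroups generate $\PMod(S)$, and both are normalized by all mapping classes supported off a handle. This controls curve stabilizers.
\item Given a curve $c$, every handle contains a nonseparating curve whose algebraic intersection number with $c$ is zero. This lets us carry the twist $T_c$ from one stabilizer to the next along a chain of handles.
\end{itemize}

Several ingredients are borrowed. The step concerning Dehn twists is due to Bridson \cite{bridson} and Putman \cite{putmannote}. The argument with commutators of loops in Lemma \ref{push} is a version of \cite[Lemma A.1]{putmancut}. Our use of a common normalizer of two generating subgroups is an algebraic form of an idea in Mimura's work on fixed point properties \cite{mimura}, which builds on work of Shalom. Lemma \ref{handles} is an instance of the method of \cite{putmanconn}, and subsurfaces are used to find curves in the kernel of a homomorphism in a similar way in \cite{putmanpartial}. The passage from a vanishing first Betti number to a finitely generated Picard group is classical; compare \cite{hain95}.

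\subsection{Outline}
Section \ref{prelim} lists the standard facts that we use and describes torsion line bundles on an orbifold. In Section \ref{symmetric} we compare $\cM_g^H$ with a level cover. Part \ref{part1} of Theorem \ref{main} is proved in Section \ref{rational}. Theorem \ref{finite} and Part \ref{part2} are proved in Section \ref{higher}.

\section{Preliminaries}\label{prelim}

\subsection{Mapping class groups}
For a connected oriented surface $\Sigma$ of finite type, $\PMod(\Sigma)$ is the group of mapping classes that fix each puncture and are the identity on the boundary. Curves on a surface are simple and closed, and are oriented when necessary. We write $T_c$ for the Dehn twist about $c$, and $\hat\imath$ for algebraic intersection number. A \emph{handle} is a compact subsurface of genus one with one boundary component. Curves and handles are considered up to isotopy.

Let $S$ have genus $h\geq3$, $n\geq0$ punctures and no boundary, and put $G=\PMod(S)$. By the classification of surfaces, $G$ acts transitively on handles and on oriented nonseparating curves. Let $P_a<G$ be the stabilizer of an oriented nonseparating curve $a$. We need three standard facts.

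\begin{enumerate}
\item[(M1)] \emph{Generators} \cite[\S4.4]{farbmargalit}. There are disjoint handles $W_1,\ldots,W_h$ and curves $a_1,b_1\subset W_1$ crossing once, such that $G$ is generated by twists about finitely many nonseparating curves, each of which meets at most two of the $W_i$ and misses $a_1$ or $b_1$. (The Humphries generators and their punctured version have this form.) In particular $G=\langle P_{a_1},P_{b_1}\rangle$, and $G$ is the normal closure of $T_{a_1}$.

\item[(M2)] \emph{Abelianization} \cite[\S5.1]{farbmargalit}, \cite[\S5]{korkmaz}. If $\Sigma$ has genus at least $2$, with any number of punctures and boundary components, then $H_1(\PMod(\Sigma),\ZZ)$ is finite.

\item[(M3)] \emph{Cutting and point-pushing} \cite[\S\S3.6, 4.2]{farbmargalit}. Let $R$ be obtained from $S\setminus a$ by filling in one of the two new punctures with a point $*$. There are exact sequences
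\begin{gather*}
1\rightarrow\langle T_a\rangle\rightarrow P_a\rightarrow\PMod(S\setminus a)\rightarrow1,\\
1\rightarrow\pi_1(R,*)\rightarrow\PMod(S\setminus a)\rightarrow\PMod(R)\rightarrow1.
\end{gather*}
A simple loop in $\pi_1(R,*)$ maps to $(T_xT_y^{-1})^{\pm1}$, where $x$ and $y$ bound an annular neighborhood of the loop. In $S$, the curves $x$, $y$ and $a$ bound a pair of pants.
\end{enumerate}

\begin{lemma}\label{handles}
Any two handles in $S$ are joined by a finite sequence of handles in which consecutive terms are disjoint.
\end{lemma}
\begin{proof}
Form the graph whose vertices are handles and whose edges join disjoint handles. The $W_i$ lie in one component. Since $h\geq3$, each generator in (M1) fixes some $W_i$, and so preserves this component. As $G$ is transitive on vertices, there is no other component.
\end{proof}

\subsection{The transfer}
If $B$ is an abelian subgroup of finite index $k$ in a group $Z$, the transfer is a homomorphism $Z\rightarrow B$. It sends each central element $z$ of $Z$ to $z^k$ \cite[\S III.9]{brown}. We also use the simpler fact that a group has finite abelianization whenever one of its finite-index subgroups does.

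\subsection{Orbifolds}
Our conventions are those of \cite{hain2000,kordek}. Let $(X,\Gamma)$ be a quasiprojective orbifold, with $X$ a contractible complex manifold and $\Gamma$ a finitely generated group. Choose a normal subgroup $\Gamma'$ of finite index that acts freely, so that $X'=\Gamma'\backslash X$ is a smooth quasiprojective variety. By definition, $\Pic(X,\Gamma)$ is the group of $\Gamma/\Gamma'$-equivariant algebraic line bundles on $X'$. It does not change when $\Gamma'$ is made smaller.

The first Chern class takes values in $H^2(\Gamma,\ZZ)$, and universal coefficients gives
\begin{equation}\label{uct}
H^2(\Gamma,\ZZ)_{\tors}\cong H_1(\Gamma,\ZZ)_{\tors}.
\end{equation}

Identify $\QQ/\ZZ$ with the roots of unity in $\CC$. A character $\chi:\Gamma\rightarrow\QQ/\ZZ$ has finite image. Taking $\Gamma'<\ker\chi$ and letting $\Gamma$ act on the second factor of $X'\times\CC$ by $\chi$, we obtain a line bundle $\cL_\chi$. As for any flat line bundle, $c_1(\cL_\chi)$ is, up to a fixed sign, the image of $\chi$ under the connecting map in the exact sequence
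\begin{equation}\label{bockstein}
\Hom(\Gamma,\QQ)\rightarrow\Hom(\Gamma,\QQ/\ZZ)\xrightarrow{\ \delta\ }H^2(\Gamma,\ZZ)\rightarrow H^2(\Gamma,\QQ).
\end{equation}

\begin{lemma}\label{kummer}
For each $N\geq1$, the $N$-torsion subgroup of $\Pic(X,\Gamma)$ is finite. If $\Pic(X,\Gamma)$ is finitely generated, then $c_1$ maps $\Pic(X,\Gamma)_{\tors}$ isomorphically onto $H^2(\Gamma,\ZZ)_{\tors}$.
\end{lemma}
\begin{proof}
Suppose that $\cL^{N}$ has a nowhere vanishing invariant section $s$. The $N$th roots of $s$ in $\cL$ form a finite \'etale cover of $X'$. Since $X$ is simply connected, the pullback of this cover to $X$ has a section $t$. Any two sections differ by an $N$th root of unity, so $\gamma\cdot t=\chi(\gamma)t$ for a character $\chi$ of order dividing $N$. After shrinking $\Gamma'$ into $\ker\chi$, the section $t$ descends to $X'$. It is algebraic, because its image is a connected component of a finite \'etale cover. Hence $\cL\cong\cL_\chi$. There are only finitely many such $\chi$, which proves the first claim.

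We have now factored $\pm\delta$ as
$$\Hom(\Gamma,\QQ/\ZZ)\twoheadrightarrow\Pic(X,\Gamma)_{\tors}\xrightarrow{\ c_1\ }H^2(\Gamma,\ZZ)_{\tors}.$$
By \eqref{bockstein}, the composite is onto and its kernel is divisible. If the middle group is finite, this divisible group maps to zero in it, so $c_1$ is bijective.
\end{proof}

\section{Moduli spaces of symmetric curves and level covers}\label{symmetric}

\subsection{The Teichm\"uller description}
Let $H<\Mod(S_g)$ be a finite abelian group, realized by automorphisms, and write $\Gamma=\Mod_H(S_g)$. Let $S$ be the complement of the branch points in $S_g/H$. Denote its genus by $h$ and its number of punctures by $n$. We assume that $h=0$ or $h\geq3$. If $h=0$, then $n\geq3$ by the Riemann--Hurwitz formula.

We recall the construction of $\cM_g^H$ \cite{birmanhilden,gonzalezdiezharvey}. Let $\LMod(S)<\Mod(S)$ be the finite-index subgroup of classes that lift to $S_g$. There is an exact sequence
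$$1\rightarrow H\rightarrow\Gamma\rightarrow\LMod(S)\rightarrow1,$$
so $\Gamma$ is finitely generated. The fixed locus of $H$ in the Teichm\"uller space of $S_g$ is biholomorphic to the Teichm\"uller space $\fX$ of $S$, with $\Gamma$ acting through $\LMod(S)$. The orbifold $\cM_g^H$ is $(\fX,\Gamma)$. The quotients of $\fX$ by finite-index subgroups of $\Gamma$ carry the unique algebraic structures for which their maps to the moduli variety $\Mod(S)\backslash\fX$ are finite morphisms.

\subsection{A level cover}
Put $m=3|H|$, and let $\Lambda$ be the kernel of the action of $\PMod(S)$ on $H_1(S,\ZZ/m\ZZ)$. Since $H$ is abelian, the covering is classified by a homomorphism $H_1(S,\ZZ/m\ZZ)\rightarrow H$. Elements of $\Lambda$ preserve this homomorphism, and therefore lift. Let $\widetilde\Lambda$ be the preimage of $\Lambda$ in $\Gamma$. It has finite index.

The group $\Lambda$ acts freely on $\fX$. Indeed, an automorphism of $\PP^1$ fixing three points is trivial, and so is an automorphism of a compact Riemann surface of genus at least $2$ acting trivially on homology mod $3$ \cite[Chapter 6]{farbmargalit}. Thus
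$$Y=\Lambda\backslash\fX$$
is a smooth quasiprojective variety with fundamental group $\Lambda$.

\begin{proposition}\label{norm}
There is a homomorphism $\Pic\cM_g^H\rightarrow\Pic Y$ with finite kernel.
\end{proposition}
\begin{proof}
Take $\Gamma'<\widetilde\Lambda$, and let $\cL$ be an equivariant line bundle on $X'=\Gamma'\backslash\fX$. The group $H$ acts trivially on $X'$, so it acts by scalars on the fibers of $\cL$, and trivially on $\cL^{|H|}$. The finite group $\widetilde\Lambda/H\Gamma'$ acts freely on $X'$ with quotient $Y$. Hence $\cL^{|H|}$ descends to $Y$, and this defines the homomorphism.

If $\cL$ is in the kernel, then $\cL^{|H|}$ has a nowhere vanishing $\widetilde\Lambda$-invariant section $s$. The product of the translates $\gamma\cdot s$ over $\gamma\in\Gamma/\widetilde\Lambda$ is $\Gamma$-invariant, and trivializes $\cL^N$ for $N=|H|\,[\Gamma:\widetilde\Lambda]$. The kernel is therefore finite by Lemma \ref{kummer}.
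\end{proof}

\section{Covers of the projective line}\label{rational}

\begin{proof}[Proof of Part \ref{part1} of Theorem \ref{main}]
When $h=0$, loops around the punctures span $H_1(S,\ZZ)$, so $\Lambda=\PMod(S)$. Thus $Y$ is the moduli space of $n$ ordered points on $\PP^1$. This is a Zariski open subset of $\CC^{n-3}$, so $\Pic Y=0$. By Proposition \ref{norm}, $\Pic\cM_g^H$ is finite. Lemma \ref{kummer} and \eqref{uct} give the rest.
\end{proof}

\section{The higher genus case}\label{higher}

We first prove Theorem \ref{finite}. Let $S$ have genus $h\geq3$, and for now let $\Lambda$ be any finite-index subgroup of $G=\PMod(S)$ containing $\cI$. Replacing $\Lambda$ by the intersection of its conjugates, we may assume that it is normal. Set
$$A=H_1(\Lambda,\ZZ)/H_1(\Lambda,\ZZ)_{\tors},\qquad \ov G=G/\ker(\Lambda\rightarrow A).$$
A bar will denote the image in $\ov G$. Then $A=\ov\Lambda$ is a torsion-free abelian normal subgroup of finite index in $\ov G$. Since $\Lambda$ is finitely generated, it suffices to prove that $A$ is trivial. We will repeatedly use the fact that $A$ meets every finite subgroup of $\ov G$ trivially.

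\subsection{Dehn twists}

\begin{lemma}\label{twists}
For every curve $c$, the element $\ov T_c$ has finite order. No nontrivial element of $A$ is central in $\ov G$.
\end{lemma}
\begin{proof}
If $Z<G$ has finite abelianization, then the transfer from $\ov Z$ to the torsion-free group $\ov Z\cap A$ is trivial. So central elements of $\ov Z$ have finite order. By (M2) we may take $Z=G$, which gives the second claim. For the first, cut $S$ along $c$. Some component $\Sigma$ has genus at least $2$, and $T_c$ is a central element of the image $Z$ of $\PMod(\Sigma)$. Apply (M2) again.
\end{proof}

\subsection{Curve stabilizers}
In the notation of (M3), let $U_a$ be the kernel of $P_a\rightarrow\PMod(R)$. It is normal in $P_a$, and $U_a/\langle T_a\rangle\cong\pi_1(R,*)$.

\begin{lemma}\label{push}
The group $\ov U_a$ is finite.
\end{lemma}
\begin{proof}
By Lemma \ref{twists}, it is enough to show that the quotient $Q=\ov U_a/\langle\ov T_a\rangle$ of $\pi_1(R,*)$ is finite. Up to inversion, a simple loop is represented by a product $T_xT_y^{-1}$ of commuting twists, so it has finite order in $Q$.

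Suppose that the loop bounds a handle in $R$, with $x$ inside the handle. Then $[x]=0$ and $[y]=\pm[a]$ in $H_1(S,\ZZ)$, so $T_xT_y^{-1}T_a\in\cI\subset\Lambda$. The image of this element lies in $A$ and has finite order, so the loop is trivial in $Q$. Say that two simple loops are \emph{dual} if they meet only at $*$ and cross there. Their union has a handle as a regular neighborhood, and their commutator is freely homotopic to its boundary. It follows that dual loops commute in $Q$.

Let $\alpha$ be any nonseparating simple loop at $*$. By the classification of surfaces, it belongs to a standard generating set $\alpha,\beta,\gamma_1,\ldots,\gamma_r$ of $\pi_1(R,*)$: these are simple loops, disjoint away from $*$, the loop $\beta$ is dual to $\alpha$, and all ends of the $\gamma_j$ lie in one of the four quadrants that $\alpha$ and $\beta$ form at $*$. Orient $\beta$ so that it returns to $*$ along a side of that quadrant, and orient $\gamma_j$ so that its initial end is the one nearer to that side. Rounding the corner between $\beta$ and $\gamma_j$ turns $\beta\gamma_j$ into a simple loop dual to $\alpha$.

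Thus $\alpha$ commutes in $Q$ with all of the generators $\alpha,\beta,\beta\gamma_1,\ldots,\beta\gamma_r$. So every nonseparating simple loop is central in $Q$. These generators are themselves nonseparating simple loops. Hence $Q$ is generated by finitely many central elements of finite order, and is finite.
\end{proof}

\begin{proposition}\label{stabilizer}
For every nonseparating curve $a$, the group $\ov P_a$ is finite.
\end{proposition}
\begin{proof}
After conjugating, we may take $a=a_1$ in (M1). Put $b=b_1$, and let $L<P_a\cap P_b$ consist of the classes that can be represented by the identity on $W_1$. In $R$, the handle $W_1$ becomes a once-punctured disk, and every element of $\PMod(R)$ can be represented by the identity on that disk. So $L$ maps onto $\PMod(R)$, and $P_a=U_aL$. Likewise $P_b=U_bL$.

The subgroup $\langle U_a,U_b\rangle$ is normalized by $L$, hence by $P_a$ and $P_b$, hence by $G$. It contains $T_a$, so it equals $G$ by (M1).

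Now let $\lambda\in\Lambda\cap L$. For $u\in U_a$, the commutator $[\ov\lambda,\ov u]$ lies in $A\cap\ov U_a$, which is trivial by Lemma \ref{push}. The same holds for $u\in U_b$. Thus $\ov\lambda$ is central in $\ov G$, and $\ov\lambda=1$ by Lemma \ref{twists}. Since $\Lambda\cap L$ has finite index in $L$, the group $\ov L$ is finite, and so is $\ov P_a=\ov U_a\ov L$.
\end{proof}

\subsection{Chains of handles}
The last ingredient is a computation in homology.

\begin{lemma}\label{transvection}
Let $d,d'$ be nonseparating curves lying in disjoint handles, and let $c$ be a curve with $\hat\imath(c,d)=\hat\imath(c,d')=0$. Then some $f\in P_d\cap P_{d'}$ acts on $H_1(S,\ZZ)$ in the same way as $T_c$.
\end{lemma}
\begin{proof}
Extend the two handles to a family of $h$ disjoint handles. Every homology class in a handle is a multiple of the class of a nonseparating curve. So $[c]=\sum k_i[e_i]$, where the $e_i$ are disjoint and consist of one nonseparating curve in each handle and one small loop around each puncture. By the hypothesis on $c$, we may take $e_1=d$ and $e_2=d'$. Orient the small loops with their punctures on the right. The left sides of all the $e_i$ then lie in one component of $S\setminus\bigcup e_i$. Band sums in this component give curves $e_{ij}$, disjoint from $d$ and $d'$, with $[e_{ij}]=[e_i]+[e_j]$.

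A twist $T_e$ acts on homology as $1+\nu_e$, where $\nu_e(v)=\hat\imath(e,v)[e]$. Since $\nu_e$ is quadratic in $[e]$,
$$\nu_c=\sum_i k_i^2\,\nu_{e_i}+\sum_{i<j}k_ik_j\,(\nu_{e_{ij}}-\nu_{e_i}-\nu_{e_j}).$$
The form $\hat\imath$ vanishes on the span of the $[e_i]$, so the product of any two of these operators is zero. We may therefore take
\[f=\prod_i T_{e_i}^{k_i^2}\ \prod_{i<j}\bigl(T_{e_{ij}}T_{e_i}^{-1}T_{e_j}^{-1}\bigr)^{k_ik_j}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\lambda\in\Lambda$, and let $c$ be a nonseparating curve. Choose a handle $V_0$ disjoint from $c$. By Lemma \ref{handles}, there are handles $V_0,V_1,\ldots,V_k=\lambda(V_0)$ with consecutive terms disjoint. The homomorphism $\hat\imath(c,\cdot):H_1(V_i,\ZZ)\cong\ZZ^2\rightarrow\ZZ$ kills a primitive vector, so $V_i$ contains a nonseparating curve $d_i$ with $\hat\imath(c,d_i)=0$.

For $1\leq i\leq k$, Lemma \ref{transvection} gives an element $f_i\in P_{d_{i-1}}\cap P_{d_i}$ of the coset $T_c\cI$. Put
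$$f_0=T_c\in P_{d_0},\qquad f_{k+1}=\lambda T_c\lambda^{-1}=T_{\lambda(c)}\in P_{d_k}.$$
Since $\Lambda$ is normal and contains $\cI$, all of the $f_i$ lie in $T_c\Lambda$. For $0\leq i\leq k$, the image of $f_i^{-1}f_{i+1}$ therefore lies in $A\cap\ov P_{d_i}$, which is trivial by Proposition \ref{stabilizer}. Hence $\ov f_0=\ov f_{k+1}$; that is, $\ov\lambda$ commutes with $\ov T_c$.

The twists $T_c$ generate $G$, so $\ov\lambda$ is central in $\ov G$. By Lemma \ref{twists} it is trivial. Thus $A$ is trivial.
\end{proof}

\subsection{The Picard group}

\begin{proof}[Proof of Part \ref{part2} of Theorem \ref{main}]
Return to the notation of Section \ref{symmetric}. The level subgroup $\Lambda$ contains $\cI$, so it has finite abelianization by Theorem \ref{finite}. The same is then true of its extension $\widetilde\Lambda$ by the finite group $H$, and of $\Gamma$, in which $\widetilde\Lambda$ has finite index.

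Let $\widehat Y$ be a smooth projective compactification of $Y$. The map $\Lambda=\pi_1(Y)\rightarrow\pi_1(\widehat Y)$ is onto, so $H^1(\widehat Y,\CC)=0$. By the Hodge decomposition, $H^1(\widehat Y,\mathcal O)=0$. The exponential sequence now embeds $\Pic\widehat Y$ in the finitely generated group $H^2(\widehat Y,\ZZ)$. Every divisor on $Y$ extends to $\widehat Y$, so $\Pic Y$ is finitely generated. By Proposition \ref{norm}, so is $\Pic\cM_g^H$. Finally, Lemma \ref{kummer} and \eqref{uct} identify its torsion subgroup with $H_1(\Gamma,\ZZ)$.
\end{proof}

\end{document}
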